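\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CL}{{\cal L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\title{\bf Invariant Wess-Zumino Actions of IIB D-branes\\
on the Minimal Extended Superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Wess-Zumino lagrangians for all type IIB D-p-branes,
$p=1,3,5,7,9$, which are invariant under supersymmetry exactly, not only
up to a total derivative. They are explicit polynomials in the
left-invariant forms of a single supergroup of dimension $20|64$. This is
the supergroup of the fundamental string, and it has no Ramond-Ramond
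charges. For each $p\geq3$ we prove that no smaller Lorentz covariant
extension of superspace carries such a lagrangian, and that no other
extension of the same dimension does. For $p=1$ the least dimension is
$78$. In the canonical formulation the supercharges are independent of $p$
and close without surface terms.
\end{abstract}

\section{Introduction}

The kappa symmetric action of a D-brane \cite{APS,Ced,BT} is the sum of a
Dirac-Born-Infeld (DBI) term and a Wess-Zumino (WZ) term. In the flat IIB
background the WZ term is specified by its exterior derivative,
\begin{equation}
dL^{WZ}=T\,R\,e^{\CF},
\label{wzcond}
\end{equation}
where $T$ is the tension, $R$ is the sum of the Ramond-Ramond (RR)
curvatures and $\CF$ is the supersymmetric U(1) field strength. The
D-p-brane uses the $(p+1)$-form part of $L^{WZ}$.
Kamimura and Hatsuda \cite{KH} integrated (\ref{wzcond}) for all $p$ on
ordinary superspace and built the canonical formalism on their solution,
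which we call $L_0^{WZ}$. It depends explicitly on $\theta$ and changes by
a total derivative under supersymmetry (SUSY). The supercharges therefore
receive a different correction for each $p$, and their algebra contains
surface terms \cite{AGIT,KH,Ham}.

This quasi-invariance can be removed by enlarging superspace, an idea that
goes back to \cite{DF}. Siegel \cite{Sie} did so for the superstring, using
an algebra of Green \cite{Gre} in which $[Q,P]\neq0$. Bergshoeff and Sezgin
\cite{BS} treated the super p-branes. The D-string was treated in
\cite{Sak1,AHKT} and the IIA D2-brane in \cite{CAIP}.
The furthest result we know for IIB D-branes is that of Sakaguchi
\cite{Sak2}, who obtained invariant WZ terms for $p\leq5$. In these
constructions each brane brings in its own charges. For example, the
D3-brane algebra of \cite{Sak2} contains the F-string and D-string
algebras and a further tower
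$Z^{abc},Z^{ab\alpha},Z^{a\alpha\beta},Z^{\alpha\beta\gamma}$, and the
D5-brane requires another tower.

In this paper we show that in the IIB theory none of these RR generators is
needed, for any $p$. Let $\fg$ be the direct sum of two copies of Green's
algebra. It has 20 even and 64 odd generators and satisfies
$\{Q_1,Q_2\}=0$. It is the F-string superalgebra of \cite{Sak1,Sak2}.
We solve (\ref{wzcond}) by
\begin{equation}
\begin{split}
L^{WZ}&=T\,C\,e^{\CF-\CB},\\
C&=2\sum_{k\ {\rm odd}}\ \sum_{j\ {\rm even}}
\Big[(-)^{\frac{k-1}{2}}\,\Phi^{(1)}_k\,\Psi^{(2)}_j
+(-)^{\frac j2}\,\Psi^{(1)}_j\,\Phi^{(2)}_k\Big].
\end{split}
\label{solwz}
\end{equation}
Here $\CB$ is a left-invariant two-form, and $\Psi^{(A)}_j$, $\Phi^{(A)}_k$
are explicit left-invariant spinor forms on the $A$-th copy.
We also prove that this cannot be improved: \emph{for each $p\geq3$, the
algebra $\fg$ is the unique Lorentz covariant extension of least dimension
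that carries an invariant WZ term.}

Two ingredients are known. That the RR field strength is a bispinor of
independent left and right sectors is a basic fact of doubled superspace
\cite{HKS,Ced2,But}. The closed two-form $K^{ml}$ used below is the cocycle
that defines the generator $\Sigma^{ml}$ of \cite{PS,HKS}, although we do
not adjoin that generator. The new ingredient is the recursion
(\ref{rec}), which shows that every $\Psi_k$ with odd $k$ is already exact
on Green's algebra.

Section 2 derives (\ref{solwz}) and section 3 proves the minimality of
$\fg$. Section 4 gives the Hamiltonian constraints. In section 5 we obtain
the supercharges and explain how the RR central charges are recovered.
Section 6 is a summary with discussions. The gamma matrix identities are
proved in the Appendix.

\section{WZ action}

We use symmetric $16\times16$ matrices $\gamma^m$ with
$\gamma^m\gamma^l+\gamma^l\gamma^m=2\eta^{ml}$, and write
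$\sla{a}=a^m\gamma_m$. As in \cite{APS,KH}, signs follow the total parity.
Thus $\theta$ and $dX$ are odd, $d\theta$ is even, and $d$ acts from the
left. Gamma matrices commute with all forms. For the two Majorana-Weyl
spinors $\theta_A$, $A=1,2$, put
\begin{equation}
\psi_A=d\theta_A,\qquad V_A^m=\theta_A\gamma^m\psi_A,\qquad
u_A^m=dV^m_A=\psi_A\gamma^m\psi_A .
\end{equation}
In this notation the invariant forms of \cite{APS,KH} are
\begin{equation}
\begin{gathered}
\Pi=dX+V_1+V_2,\qquad
\CF=dA+(V_1-V_2)\cdot dX+V_1\cdot V_2,\\
d\CF=H\equiv\Pi\cdot(u_1-u_2),\qquad
R=2\,\psi_1\sinh(\sla{\Pi})\,\psi_2=R_3+R_5+\cdots .
\end{gathered}
\label{data}
\end{equation}

Green's algebra is defined by the Maurer-Cartan equations
\begin{equation}
d\psi^\alpha=0,\qquad de^m=u^m\equiv\psi\gamma^m\psi,\qquad
d\chi_\alpha=(\sla{e}\psi)_\alpha ,
\label{MC}
\end{equation}
which are consistent because $\sla{u}\psi=0$. The form $e$ is odd, while
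$\psi$ and $\chi$ are even. In group coordinates $(\theta,x,\varphi)$,
\begin{equation}
\psi=d\theta,\qquad e=dx+V,\qquad
\chi=d\varphi-\big(d\sla{x}+\tfrac13\sla{V}\big)\theta .
\label{coord}
\end{equation}
For $\fg$ we take two copies of (\ref{MC}) and set $\Pi=e_1+e_2$, that is
$X=x_1+x_2$. We need three preparations. The label of the copy is omitted
when only one copy is involved.

\medskip
The first is a sequence of closed spinor forms. Put $f=\psi\chi$, so that
$df=u\cdot e$. Define matrices $h_k$ and $(k+1)$-forms $\Psi_k$ by
\begin{equation}
\sum_{k\geq0}t^kh_k=\exp(t\sla{e}-t^2f),\qquad \Psi_k=h_k\psi ,
\label{defh}
\end{equation}
with $h_k=0$ for $k<0$. The $h_k$ are Hermite polynomials in $\sla{e}$.
Differentiating in $t$ gives
\begin{equation}
k\,h_k=h_{k-1}\sla{e}-2f\,h_{k-2}.
\label{herm}
\end{equation}
By (\ref{dek}) we have $dh_k=(-)^{k-1}h_{k-1}\sla{u}$. Hence for any spinor
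form $\rho$
\begin{equation}
d(h_k\rho)=(-)^k\big[\,h_k\,d\rho-h_{k-1}\,\sla{u}\rho\,\big].
\label{rule}
\end{equation}
Taking $\rho=\psi$ shows that $d\Psi_k=0$.

\medskip
The second is a factorization of the RR curvatures. Define
\begin{equation}
\CB=f_1-f_2+e_1\cdot e_2 .
\end{equation}
Then $d\CB=H$. In coordinates $f=d\theta\,d\varphi+V\cdot dx$, and
therefore
\begin{equation}
\CF-\CB=d\CA,\qquad
\CA=A-x_1\cdot dx_2-\theta_1d\varphi_1+\theta_2d\varphi_2 .
\label{defA}
\end{equation}
Transposing $\sla{e}^{\,k}$ produces the sign $(-)^{k(k-1)/2}$, so
\[
\sum_k(-)^{\frac{k(k-1)}2}\big(\Psi_k^{(1)}\big)^t
=\psi_1\exp(\sla{e}_1+f_1).
\]
The commutator
$\sla{e}_1\sla{e}_2-\sla{e}_2\sla{e}_1=2e_1\cdot e_2$ is an even scalar,
which gives
\[
\exp(\sla{e}_1+f_1)\exp(\sla{e}_2-f_2)=\exp(\sla{\Pi})\,e^{\CB}.
\]
We keep the terms with an odd number of gamma matrices and obtain
\begin{equation}
R\,e^{\CB}=2\sum_{k+j\ {\rm odd}}(-)^{\frac{k(k-1)}2}\,
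\Psi^{(1)}_k\,\Psi^{(2)}_j ,
\label{fact}
\end{equation}
with the spinor indices contracted. Every term contains exactly one $\Psi$
of odd order.

\medskip
The third is the integration of the $\Psi_k$ of odd order. Introduce
\begin{equation}
\begin{gathered}
N^{ml}=\psi\gamma^{ml}\chi,\qquad K^{ml}=e^me^l-N^{ml},\\
v^m=\chi\gamma^m\chi,\qquad q=v\cdot e,\qquad
r^m=N^{ml}e_l,\qquad s=r\cdot e ,
\end{gathered}
\end{equation}
and write $\sla{N}=N^{ml}\gamma_{ml}$ and
$\sla{K}=K^{ml}\gamma_{ml}=\sla{e}^{\,2}-\sla{N}$.
The following identities are derived in the Appendix:
\begin{gather}
dK^{ml}=0,\qquad dv^m=2(fe^m-r^m),\qquad dq=u\cdot v-2s,\label{id1}\\
\sla{N}\psi=10f\psi-4\sla{u}\chi,\qquad
2\sla{r}\psi=-\sla{u}\sla{e}\chi-2f\sla{e}\psi,\label{id2}\\
\sla{N}h_k=h_k\sla{N}+4h_{k-1}\sla{r}+4s\,h_{k-2}.\label{id3}
\end{gather}
We claim that for every odd $k\geq1$
\begin{equation}
\begin{gathered}
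5k\,\Psi_k=\sla{K}\,\Psi_{k-2}+dY_k,\\
Y_k=5h_{k-1}\chi-h_{k-2}\sla{e}\chi-h_{k-3}\sla{v}\psi+2h_{k-4}\,q\psi .
\end{gathered}
\label{rec}
\end{equation}

To prove this, expand $5k\Psi_k$ by (\ref{herm}), and expand
$\sla{N}h_{k-2}\psi$ by (\ref{id3}) and the first of (\ref{id2}). The terms
$10fh_{k-2}\psi$ cancel, leaving
\begin{equation}
\begin{split}
5k\Psi_k-\sla{K}\Psi_{k-2}={}&5h_{k-1}\sla{e}\psi-h_{k-2}\sla{e}^{\,2}\psi
-4h_{k-2}\sla{u}\chi\\
&+4h_{k-3}\sla{r}\psi+4h_{k-4}\,s\psi .
\end{split}
\label{lhs}
\end{equation}
Next we use (\ref{rule}), (\ref{id1}) and
$\sla{u}\sla{v}\psi=2(u\cdot v)\psi$. For odd $k$ they give
\begin{equation}
\begin{aligned}
d(h_{k-1}\chi)&=h_{k-1}\sla{e}\psi-h_{k-2}\sla{u}\chi,\\
d(h_{k-2}\sla{e}\chi)&=h_{k-2}\sla{e}^{\,2}\psi-h_{k-2}\sla{u}\chi
+h_{k-3}\sla{u}\sla{e}\chi,\\
d(h_{k-3}\sla{v}\psi)&=2h_{k-3}(f\sla{e}-\sla{r})\psi
-2h_{k-4}(u\cdot v)\psi,\\
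d(h_{k-4}\,q\psi)&=h_{k-4}(2s-u\cdot v)\psi .
\end{aligned}
\end{equation}
Add these four lines with coefficients $5,-1,-1,2$. The terms with
$u\cdot v$ cancel. By the second of (\ref{id2}) the coefficient of
$h_{k-3}$ is
\[
-\sla{u}\sla{e}\chi-2f\sla{e}\psi+2\sla{r}\psi=4\sla{r}\psi .
\]
The sum therefore equals the right side of (\ref{lhs}), which proves
(\ref{rec}).

Since $\sla{K}$ is closed and even, (\ref{rec}) shows that $\Psi_k$ is exact
whenever $\Psi_{k-2}$ is. Starting from $\Psi_{-1}=0$ we find, for all odd
$k$,
\begin{equation}
\Psi_k=d\Phi_k,\qquad
\Phi_k=\sum_{i=0}^{(k-1)/2}\frac{(k-2i-2)!!}{5^{\,i+1}\,k!!}\,
\sla{K}^{\,i}\,Y_{k-2i},
\label{Phi}
\end{equation}
where $(-1)!!=1$. The first two cases are
\begin{equation}
\Phi_1=\chi,\qquad
\Phi_3=\tfrac16\sla{e}^{\,2}\chi+\tfrac13f\chi-\tfrac13\sla{v}\psi .
\label{Phi3}
\end{equation}

\medskip
We can now integrate (\ref{wzcond}). For even $j$ the form $\Psi_j$ is even
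and closed. Replacing the factor of odd order in each term of (\ref{fact})
by its primitive (\ref{Phi}) gives the form $C$ of (\ref{solwz}), with
$dC=Re^{\CB}$. Since $\CF-\CB$ is closed,
\begin{equation}
d\big(T\,C\,e^{\CF-\CB}\big)=T\,R\,e^{\CB}\,e^{\CF-\CB}=T\,R\,e^{\CF}.
\end{equation}
Thus (\ref{solwz}) solves (\ref{wzcond}) for all $p$ at once. It contains
only $\CF$ and left-invariant forms, so it is strictly invariant.
The lowest components of $C$ are
\begin{equation}
\begin{split}
C_2&=2(\chi_1\psi_2+\psi_1\chi_2),\\
C_4&=\chi_1(\sla{e}_2^{\,2}-2f_2)\psi_2-\chi_2(\sla{e}_1^{\,2}-2f_1)\psi_1
+2\psi_1\Phi_3^{(2)}-2\psi_2\Phi_3^{(1)},
\end{split}
\end{equation}
and the WZ term of the D3-brane is $T[C_4+C_2(\CF-\CB)]$.

The new action describes the usual D-brane. To see this, expand
$L^{WZ}-L_0^{WZ}$ in powers of $dA$. Each coefficient is a closed polynomial
form of positive degree in the group coordinates, and is therefore exact.
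Hence
\begin{equation}
L^{WZ}=L_0^{WZ}+d\Lambda ,
\label{Lam}
\end{equation}
where $\Lambda$ depends on $A$ only through $dA$. The field equations and
the kappa symmetry are unchanged, and the 42 additional coordinates
$y=x_1-x_2$, $\varphi_1$, $\varphi_2$ occur only in a surface term.

\section{Minimal superalgebra}

Let $\ft$ be the IIB supertranslation algebra, whose forms are $\psi_A$ and
$\Pi$. By an \emph{extension} we mean a finite dimensional real Lie
superalgebra $\fh$, on which ${\rm Spin}(1,9)$ acts by automorphisms,
together with an equivariant homomorphism $\pi$ onto $\ft$. We do not assume
that $\fh$ is graded or nilpotent.

We say that $\fh$ \emph{carries the D-p-brane} if the $(p+2)$-form part of
(\ref{wzcond}) has a solution $T[(c_0+C'_2+C'_4+\cdots)e^{\CF}]_{p+1}$, with
$c_0$ a constant and $C'_n$ left-invariant forms of $\fh$. Here $\CF$ is an
independent generator with $d\CF=H$, as in \cite{CAIP,Sak2}.
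Comparing powers of $\CF$ gives the necessary conditions
\begin{align}
dC'_2+c_0H&=R_3=2\psi_1\sla{\Pi}\psi_2 &&(p\geq1),\label{D1}\\
dC'_4+HC'_2&=R_5=\tfrac13\psi_1\sla{\Pi}^3\psi_2 &&(p\geq3).\label{D3}
\end{align}
We prove the following statement.

\begin{quote}
\emph{The least dimension of an extension carrying the D-p-brane is $78$ for
$p=1$ and $84$ for $p=3,5,7,9$. For $p\geq3$ every such extension of
dimension $84$ is isomorphic to $\fg$, and $\pi$ is the projection of
section 2 up to an SO(2) rotation of $(\theta_1,\theta_2)$.}
\end{quote}

First we reduce the problem to polynomials in two variables. Suppose that
$\fh$ satisfies (\ref{D1}) and $\dim\fh\leq84$. Finite dimensional
representations of ${\rm Spin}(1,9)$ are completely reducible. We may
therefore take the $C'_n$ to be Lorentz invariant, and we may lift the 32
supercharges equivariantly to an odd subspace $\fh_1$. The subalgebra
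generated by $\fh_1$ is again an extension carrying the brane, so it is
enough to treat the case in which $\fh_1$ generates $\fh$. Put
$\fh_{n+1}=[\fh_1,\fh_n]$.

The kernel of $\pi$ has dimension at most 42. Hence only the representations
$\bf1$, $\bf10$, $\bf16$, $\bf16'$ occur in $\fh$. Recall that
\[
{\bf16}\otimes{\bf16}={\bf10}+{\bf120}+{\bf126},\qquad
{\bf16}\otimes{\bf10}={\bf16'}+{\bf144},
\]
\[
{\bf16}\otimes{\bf16'}={\bf1}+{\bf45}+{\bf210}.
\]
It follows that $\fh_2$ consists of $n_2$ vectors, $\fh_3$ consists of $n_3$
spinors $\bf16'$, and $\fh_4$ consists of singlets. The sum of
$\fh_1,\dots,\fh_4$ is thus direct, and
\begin{equation}
\dim\fh\geq32+10n_2+16n_3 .
\label{count}
\end{equation}

Evaluate (\ref{D1}) on two elements of $\fh_1$ and one element of $\fh_2$.
This involves only the brackets $[\fh_1,\fh_1]$ and $[\fh_1,\fh_2]$. So
(\ref{D1}) also holds on the graded algebra $\fh_1+\fh_2+\fh_3$ in which all
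higher brackets are set to zero. We describe that algebra next.

Its vector forms are labelled by quadratic polynomials
$\sigma(z)=\sigma^{AB}z_Az_B$ in two variables,
\begin{equation}
de^m_\sigma=\sigma^{AB}\psi_A\gamma^m\psi_B .
\end{equation}
These polynomials span an $n_2$-dimensional space ${\cal S}$. It contains
$\sigma_0=z_1^2+z_2^2$, which labels $\Pi$.
The derivative of a spinor form of weight three is
$\sum_A\sla{e}_{\sigma_A}\psi_A$ for some $\sigma_A\in{\cal S}$. By
(\ref{fierz}) this is closed if and only if $(\sigma_A)^{BC}$ is totally
symmetric in $A,B,C$. These spinor forms are therefore labelled by cubic
polynomials $c(z)$,
\begin{equation}
d\chi_c=\tfrac13\sum_A\sla{e}_{\pa_Ac}\,\psi_A,\qquad
\pa_1c,\ \pa_2c\in{\cal S},
\label{dchic}
\end{equation}
which span an $n_3$-dimensional space ${\cal C}$.

Assign to the three-form $e_\sigma\cdot\psi_A\gamma\psi_B$ the quartic
polynomial $\sigma z_Az_B$. The Lorentz invariant two-forms of weight four
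are $e_\sigma\cdot e_{\sigma'}$ and $\psi_A\chi_c$. Their derivatives are
assigned $0$ and $z_Ac$ respectively. Thus (\ref{D1}) implies
\begin{equation}
(z_1^2+z_2^2)\big[\,2z_1z_2-c_0(z_1^2-z_2^2)\,\big]
\ \in\ z_1{\cal C}+z_2{\cal C}.
\label{quartic}
\end{equation}
The left side is not zero, so $n_3\geq1$.

\medskip
Consider the case $n_3\geq2$. No nonzero cubic has both of its derivatives
proportional to $\sigma_0$, so $n_2\geq2$. By (\ref{count}) we then have
$\dim\fh=84$, $n_2=n_3=2$ and $\fh_4=0$. The space ${\cal S}$ is spanned by
$\sigma_0$ and one traceless quadratic form. After an SO(2) rotation it is
spanned by $z_1^2$ and $z_2^2$. Then (\ref{dchic}) forces ${\cal C}$ to be
spanned by $z_1^3$ and $z_2^3$. The resulting Maurer-Cartan equations are two
copies of (\ref{MC}), so $\fh\cong\fg$.

\medskip
Consider the case $n_3=1$. The real cubic $c$ divides the left side of
(\ref{quartic}), so it contains the irreducible factor $\sigma_0$. After a
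rotation we may take $c=z_1\sigma_0$. The three polynomials
\begin{equation}
\pa_1c=3z_1^2+z_2^2,\qquad \pa_2c=2z_1z_2,\qquad \sigma_0
\label{indep}
\end{equation}
are linearly independent. Hence $n_2=3$ and $\dim\fh\geq78$.

This value is attained for $p=1$. Keep $e_1$ and $e_2$ as in section 2, and
replace $\chi_1,\chi_2$ by forms $e_3$ and $\chi_c$ with
\[
de_3^m=\psi_1\gamma^m\psi_2,\qquad
d\chi_c=\big(\sla{e}_1+\tfrac13\sla{e}_2\big)\psi_1
+\tfrac23\sla{e}_3\psi_2 .
\]
This algebra has dimension 78, and
$d\big(2\psi_2\chi_c+\frac43e_3\cdot e_2\big)=R_3$.

It remains to show that (\ref{D3}) fails when $n_3=1$. At most six
dimensions are left in $\fh$ beyond $\fh_1+\fh_2+\fh_3$, and they must be
singlets. The space $\fh_5=[\fh_1,\fh_4]$ is a sum of copies of $\bf16$, so
it lies in $\fh_1$. It also lies in the kernel of $\pi$, and therefore
vanishes. Thus $\fh=\fh_1+\dots+\fh_4$ is graded, and we may take $C'_2$ of
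weight four and $C'_4$ of weight eight.

Let $Z$ denote the forms dual to $\fh_4$. The monomials of $C'_4$ are of the
types
\[
eeee,\qquad \psi\chi ee,\qquad \psi\psi\chi\chi,\qquad \psi\psi eZ .
\]
We examine the terms of type $\psi\psi eee$ on the left side of (\ref{D3}).
\begin{itemize}
\item The monomials $\psi\psi\chi\chi$ give no such terms.
\item The terms from $\psi\chi ee$ contain $e_{\pa_1c}$ or $e_{\pa_2c}$, by
(\ref{dchic}).
\item In the terms from $eeee$, from $\psi\psi eZ$ and from $HC'_2$, the two
$\psi$'s form a vector $\psi_A\gamma^m\psi_B$. For $\psi\psi eZ$ this follows
from Lorentz invariance, since $Z$ is a singlet.
\end{itemize}
By (\ref{indep}) we can put $e_{\pa_1c}=e_{\pa_2c}=0$ in this polynomial
identity and leave $\Pi$ arbitrary. On the left side the two $\psi$'s then
occur only in the $\bf10$. The right side $\frac13\psi_1\sla{\Pi}^3\psi_2$ is
nonzero and has them in the $\bf120$. This is a contradiction.

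So for $p\geq3$ only the case $\fh\cong\fg$ survives. By section 2, $\fg$
does carry all the branes. This completes the proof.

\section{Hamiltonian constraints}

We take as fields the group element $g(\sigma)$ and the one-form $\CA$ of
(\ref{defA}). With $\CF=\CB+d\CA$ and $G_{\mu\nu}=\Pi_\mu\cdot\Pi_\nu$, the
lagrangian density is
\begin{equation}
\CL=-T\sqrt{-\det(G+\CF)}+\big[L^{WZ}\big]_{p+1},\qquad
L^{WZ}=T\,C\,e^{d\CA}.
\label{lag}
\end{equation}
It depends on $g$ only through $g^{-1}dg$. We write $[\ \ ]_{p+1}$ for the
coefficient of $d\sigma^0\cdots d\sigma^p$ and $[\ \ ]_{\bf p}$ for the
coefficient of $d\sigma^1\cdots d\sigma^p$. The indices $a,b$ are spatial.

Let $\lambda(\sigma)$ be a $\fg$-valued test function, with anticommuting
components along the odd generators. Let $\iota_\lambda$ denote contraction
with the corresponding left-invariant vector field, at fixed $d\CA$.
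We define the invariant momentum $D[\lambda]$ as the derivative of
$\int d^p\sigma\,\CL$ with respect to the velocity $g^{-1}\dot g$ in the
direction $\lambda$. This shift of the velocity changes an invariant form
$\Omega$ by $d\sigma^0\iota_\lambda\Omega$. Put
\[
\tilde p_m=\frac{\pa\CL^{DBI}}{\pa\Pi_0^m},\qquad
\tilde E^a=\frac{\pa\CL^{DBI}}{\pa\CF_{0a}},
\]
and let $E^\mu$ be conjugate to $\CA_\mu$. Then $E^0=0$ and
\begin{equation}
\begin{split}
E^a&=\tilde E^a+\big[d\sigma^aL^{WZ}\big]_{\bf p},\\
D[\lambda]&=\int d^p\sigma\,\Big(\tilde p\cdot\iota_\lambda\Pi
+\tilde E^a(\iota_\lambda\CB)_a
+\big[\iota_\lambda L^{WZ}\big]_{\bf p}\Big).
\end{split}
\label{mom}
\end{equation}
The first line expresses $\tilde E^a$ in canonical variables. The second
line, with $\lambda$ along $e_1$, does the same for $\tilde p$.
The 74 directions with $\iota_\lambda\Pi=0$ give the constraints
\begin{equation}
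F[\lambda]\equiv D[\lambda]-\int d^p\sigma\,
\Big(\tilde E^a(\iota_\lambda\CB)_a
+\big[\iota_\lambda L^{WZ}\big]_{\bf p}\Big)=0 .
\label{F}
\end{equation}
The DBI term is the same as in \cite{KH}. The identities found there for
$\tilde p$ and $\tilde E^a$ give the bosonic constraints
\begin{equation}
\tilde p\cdot\Pi_a+\tilde E^b\CF_{ab}=0,\qquad
\tilde p^2+\tilde E^aG_{ab}\tilde E^b+T^2\det(G+\CF)_{ab}=0 .
\label{bos}
\end{equation}
Preservation of $E^0=0$ gives the Gauss law $\pa_aE^a=0$. None of these
constraints contains an undifferentiated group coordinate.

To separate the first and second class constraints, we return to the
variables $X,y,\theta,\varphi,A$. The change from $\CA_a$ to $A_a$ is a point
transformation. The change from $\CA_0$ to $A_0$ alters the momenta only by
multiples of the Gauss law. By (\ref{Lam}), $\CL$ is then the lagrangian of
\cite{KH} plus $\pa_0[\Lambda]_{\bf p}$ and a spatial divergence.
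Shifting the momenta by the gradient of $\int d^p\sigma[\Lambda]_{\bf p}$ is
a canonical transformation. After it, the constraints are those of
\cite{KH} together with the vanishing of the momenta of $y$ and $\varphi_A$.

The 42 constraints (\ref{F}) with $\lambda$ in the kernel of $\fg\to\ft$ are
therefore first class, and they remove the additional coordinates. The other
32 have, on the constraint surface, the brackets computed in \cite{KH}. Half
of them generate the kappa transformations and half are second class.

\section{SUSY algebra and central charges}

The global symmetry is left multiplication of $g$, with $\CA$ inert. On each
copy of Green's group the SUSY transformation is
\begin{equation}
\delta_\ep\theta=\ep,\qquad \delta_\ep x^m=\ep\gamma^m\theta,\qquad
\delta_\ep\varphi=\sla{x}\ep+\tfrac13(\ep\gamma^m\theta)\gamma_m\theta .
\label{susy}
\end{equation}
The forms (\ref{coord}) are invariant under it, by (\ref{dinv}). Since
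$\delta_\ep\CL=0$, there is no correction to the Noether charge, which is
\begin{equation}
Q[\ep]=\sum_{A=1,2}\int d^p\sigma\,\big(\pi_{x_A}\cdot\delta_\ep x_A
+\pi_{\theta_A}\,\delta_\ep\theta_A
+\pi_{\varphi_A}\,\delta_\ep\varphi_A\big),
\label{Q}
\end{equation}
where the $\pi$'s are the canonical momenta. The density is the same for all
$p$ and does not involve $T$ or the gauge field.

This density is linear in the momenta and contains no spatial derivatives.
Its Poisson brackets therefore reproduce the commutators of the
transformations point by point. Let $\delta_b$ be the translation
$x\to x+b$. By (\ref{fierz}), the only nonzero commutators within one copy
are
\begin{equation}
[\delta_\ep,\delta_{\ep'}]\,x^m=2\,\ep'\gamma^m\ep,\qquad
[\delta_b,\delta_\ep]\,\varphi=\sla{b}\ep ,
\end{equation}
and the two copies commute. So the charges close on $\fg$ for every
D-p-brane, and in particular
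\begin{equation}
\{Q_1,Q_2\}=0 .
\label{QQ}
\end{equation}
No boundary condition and no constraint has been used. Left and right
multiplications commute, so $Q[\ep]$ also commutes strongly with the
constraints (\ref{F}) and (\ref{bos}).

\medskip
Equation (\ref{QQ}) does not say that a wrapped D-brane has no RR charge.
Write $\delta_\ep L_0^{WZ}=dq_\ep$. By (\ref{Lam}) the form
$q_\ep+\delta_\ep\Lambda$ is closed. It has odd degree, so it is exact by the
argument used for (\ref{Lam}). The transformation of $A$ implied by
$\delta_\ep\CA=0$ differs from that of \cite{KH} by a gauge transformation,
because both leave $\CF$ invariant. Hence the density in (\ref{Q}) differs
from the density of \cite{KH} by a spatial divergence and a multiple of the
Gauss law. When the brane winds, this divergence need not integrate to zero.
It must then be kept in order to obtain the usual supercharge.

The RR central charges can be read directly from (\ref{solwz}). Let $\ep$
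belong to the first copy and $\ep'$ to the second, and let $\iota_\ep$,
$\iota_{\ep'}$ be the contractions with the vector fields (\ref{susy}). These
vector fields commute and leave $L^{WZ}$ invariant, so Cartan's formula gives
\begin{equation}
\iota_{\ep'}\iota_\ep\,dL^{WZ}
=d\big(\iota_{\ep'}\iota_\ep L^{WZ}\big).
\end{equation}
At $\theta=0$ both contractions on the left must act on the two $\psi$'s of
$R$. The left side is then
\begin{equation}
2T\ \ep\,\sinh(d\sla{X})\,\ep'\ e^{dA}.
\end{equation}
This is the density of the topological RR charges found in \cite{KH}. These
charges are thus the boundary values of $\iota_{\ep'}\iota_\ep L^{WZ}$, and no
generator of $\fg$ has to be assigned to them.

\section{Summary and Discussions}

We have obtained strictly invariant WZ terms (\ref{solwz}) for all IIB
D-branes on the $20|64$-dimensional supergroup of the fundamental string.
Compared with \cite{KH}, the lagrangian has no SUSY surface term and the
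supercharges have one form for all $p$. Compared with \cite{Sak2}, the D7-
and D9-branes are included, the towers of brane charges are eliminated, and
the remaining algebra is proved to be the unique minimal one for each
$p\geq3$.

The mechanism is special to the IIB theory, where each term of (\ref{fact})
has a factor of odd order. In the IIA theory the analogue of (\ref{D1}) is
$dC'_1\propto\psi_1\psi_2$. This requires $\{Q_1,Q_2\}\neq0$, so at least the
D0-brane charge must be present.

The algebra $\fg$ is not invariant under SO(2) rotations. Each rotated copy
is a quotient of the $126$-dimensional algebra of \cite{AHKT}, which in the
notation of section 3 contains all quadratic and all cubic polynomials.
Pulling back (\ref{solwz}) therefore gives invariant WZ terms on that one
algebra for all SO(2) rotations of the D-branes. These include the NS-branes
of \cite{Sak2}.

Formula (\ref{Phi}) also applies to the $N=1$ five-brane, for which
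\cite{BS} introduced a tower of charges. Since $\psi\sla{e}^{\,3}\psi=0$, we
have
\[
\tfrac1{5!}\,\psi\sla{e}^{\,5}\psi=d\big(\psi\Phi_5-\tfrac16f^3\big)
\]
on a single copy of Green's algebra.

All our results concern one classical brane in the flat background. Curved
backgrounds and the covariant quantization are not addressed. Whether the
invariant form of the constraints (\ref{F}) helps with the latter remains
open.

\appendix
\section{Useful formulas}

For commuting spinors $a,b,c$ of the same chirality, the ten-dimensional
Fierz identity is
\[
\gamma_ma\,(b\gamma^mc)+\gamma_mb\,(c\gamma^ma)+\gamma_mc\,(a\gamma^mb)=0 .
\]
It gives, for a spinor $\rho^\alpha$ of either parity,
\begin{equation}
\sla{u}\psi=0,\qquad
\gamma_m\psi\,(\psi\gamma^m\rho)=-\tfrac12\sla{u}\rho .
\label{fierz}
\end{equation}
For $\rho=\theta$ this yields $d(\sla{V}\theta)=-3\sla{V}\psi$, so that
(\ref{coord}) solves (\ref{MC}). The Fierz identity for $\ep,\theta,\psi$
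yields
\begin{equation}
d\big[(\ep\gamma^m\theta)\gamma_m\theta\big]
=\sla{V}\ep-2(\ep\gamma^m\psi)\gamma_m\theta ,
\label{dinv}
\end{equation}
which is equivalent to $\delta_\ep\chi=0$.

\medskip
Put $w=u\cdot e=df$. It anticommutes with $\sla{e}$, and
$\sla{u}\sla{e}+\sla{e}\sla{u}=2w$. Induction on $k$, using
$d(\sla{e}^{\,k+1})=d(\sla{e}^{\,k})\sla{e}+(-)^k\sla{e}^{\,k}\sla{u}$, gives
\begin{equation}
d(\sla{e}^{\,k})=(-)^{k-1}k\,\sla{e}^{\,k-1}\sla{u}
+k(k-1)\,w\,\sla{e}^{\,k-2}.
\label{dek}
\end{equation}
In the derivative of $\exp(t\sla{e}-t^2f)$ the second term cancels against
$-t^2df$. What remains is $dh_k=(-)^{k-1}h_{k-1}\sla{u}$.

\medskip
We turn to (\ref{id1}). Since $\psi\gamma^{mln}\psi=0$,
\[
dN^{ml}=\psi\gamma^{ml}\sla{e}\psi=u^me^l-u^le^m=d(e^me^l),
\]
so $K^{ml}$ is closed. Since $\chi\gamma^{ml}\psi=-N^{ml}$,
\[
dv^m=2\chi\gamma^m\sla{e}\psi=2(fe^m-r^m).
\]
Then $e\cdot e=0$ gives $dq=dv\cdot e+v\cdot u=u\cdot v-2s$.

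\medskip
For (\ref{id2}) we evaluate $\gamma_m\gamma_l\psi\,(\psi\gamma^m\gamma^l\chi)$
in two ways. Splitting both products into symmetric and antisymmetric parts
gives $\sla{N}\psi+10f\psi$. Writing
$\gamma^m\gamma^l=2\eta^{ml}-\gamma^l\gamma^m$ inside the bracket and using
(\ref{fierz}) gives
\[
20f\psi+\tfrac12\gamma_m\sla{u}\gamma^m\chi=20f\psi-4\sla{u}\chi .
\]
Equating the two proves the first identity. Exchanging $\psi$ and $\chi$
gives $\sla{N}\chi=4\sla{v}\psi-10f\chi$, which reduces
$\Phi_3=\frac1{15}(Y_3+\sla{K}\chi)$ to the form (\ref{Phi3}).
The second identity of (\ref{id2}) follows from
$r^m=\psi\gamma^m\sla{e}\chi-fe^m$ and (\ref{fierz}) with
$\rho=\sla{e}\chi$.

\medskip
Finally, the Clifford algebra gives
\[
\sla{N}\sla{e}-\sla{e}\sla{N}=4\sla{r},\qquad
\sla{r}\sla{e}-\sla{e}\sla{r}=2s ,
\]
and $s$ is an even scalar. Hence
\begin{equation}
\sla{N}\sla{e}^{\,k}=\sla{e}^{\,k}\sla{N}+4k\,\sla{e}^{\,k-1}\sla{r}
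+4k(k-1)\,s\,\sla{e}^{\,k-2}.
\end{equation}
Inserting this in (\ref{defh}) gives (\ref{id3}).

\end{document}
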